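\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newcommand{\rv}{\rho_{\mathrm v}}
\newcommand{\rmm}{\rho_{\mathrm m}}
\newcommand{\Ev}{E_{\mathrm v}}
\newcommand{\Em}{E_{\mathrm m}}
\newcommand{\E}{\mathcal E}
\newcommand{\D}{\mathcal D}
\newcommand{\V}{\mathcal V}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title{Inflation Sustained by Quantum Turbulence: Mutual Friction, Decoupling, and Matter Creation}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Huang, Low and Tung proposed that matter was created by a vortex tangle in a cosmic superfluid, and that inflation lasted as long as the tangle. We show that their equations cannot give the large yield assumed for a tangle that rises and falls once, and we repair them by letting the scalar field supply the energy for vortex growth. The new equations have two constant Vinen coefficients in place of two unknown functions. We prove, with error bounds and without a slow-roll assumption, that the field and the tangle decouple from the expansion and obey a cubic friction law. The tangle then sustains arbitrarily many e-folds on a symmetry-breaking potential of any steepness. It dies at a finite time, which ends inflation and leaves the universe dominated by the matter it has created. The lifetime, the number of e-folds $N$ and the matter density are obtained asymptotically in closed form. The fraction of the initial energy density left in matter is proportional to $N^{-6/5}$, with a coefficient independent of the vortex parameters.
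\end{abstract}

\section{Introduction and summary}

In Ref.~[1], Huang, Low and Tung (HLT) pictured the early universe as a turbulent superfluid. They described its vortex tangle by Vinen's equation [2,3], and coupled this to a scalar field, to matter, and to gravity. They suggested that the tangle produced all matter, and that its lifetime was the era of inflation.

The coupled equations were not solved. The Vinen coefficients were left as unknown functions of time, the equations were separated by hand, and the matter yield was fitted with a free constant. The accelerated expansion came from a numerical power law [4] in which vortices play no part. A later review [5] keeps this treatment. Three questions therefore remain:
\begin{itemize}
\item Can the tangle itself cause inflation, so that its decay brings inflation to an end?
\item Do the equations decouple, and with what error?
\item How much matter is created?
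\end{itemize}

We first find an obstacle. In the HLT equations the growth of the tangle is paid for by matter, so growth and decay cancel in the matter budget. What remains is far too small, whatever the Vinen coefficients.

Liquid helium suggests the remedy. There the tangle is fed by a counterflow, and resists it with a force cubic in the velocity, the mutual friction of Gorter and Mellink [6]. We let the rate of change of the field modulus play the part of the counterflow. Energy conservation then fixes a reaction force on the field, which is absent from the HLT equations.

With this force, all three questions can be answered by theorems. The tangle holds the field back, the potential energy drives inflation, and vortex decay turns that energy into matter. For the quartic potential of height $V_0$, to leading order,
\begin{equation}
N=\tfrac23H_0t_*,\qquad \rmm(t_*)=0.484\,V_0\,[(1+w)N]^{-6/5}. \label{summary}
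\end{equation}
Here $H_0$ is the initial Hubble parameter, $t_*$ the lifetime of the tangle, $\rmm$ the matter density, and $w$ its equation-of-state parameter.

Slowing a field by dissipation is an old idea. It underlies warm inflation [7,8], trapped inflation [9], and inflation with gauge-field friction [10]. Stability is usually examined by perturbing the friction-dominated solution [11], and it cannot be taken for granted. Gauge-field friction responds with a delay that can destroy that solution [12], although stable regimes have recently been reported [13]. Cosmic strings with field-dependent tension can also slow a field, and their tracker solutions have been studied [14]. To our knowledge, inflation sustained by Vinen's growth term has not been considered. The tangle also responds with a delay, but we obtain nonlinear control of the solution from the initial time through the exit.

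In summary, the HLT scenario becomes a consequence of a closed set of equations. Like the original ones, these equations are phenomenological. We prove statements about their solutions, and do not derive them from a microscopic theory.

\section{The matter budget}

We use units with $\hbar=c=4\pi G=1$. Let $a$ be the scale factor, $H=\dot a/a$, $F$ the modulus of the scalar field, and $\rv$ the energy density of the tangle. With $\Ev=a^3\rv$ and $\Em=a^3\rmm$, the vortex and matter equations of HLT are
\begin{align}
\dot E_{\mathrm v}&=s_1\Ev^{3/2}-s_2\Ev^2,\nonumber\\
\dot E_{\mathrm m}&=-s_1\Ev^{3/2}+s_2\Ev^2+\zeta\Ev\,\frac{dF^2}{dt}, \label{HLT}
\end{align}
where $\zeta\ge0$ is a constant. HLT replace the rapidly varying factor $dF^2/dt$ by a large constant. But this factor is a total derivative, and that limits its effect.

\begin{proposition}
Let $s_1(t)$, $s_2(t)$ and $F(t)$ be arbitrary, with $F^2\le F_{\max}^2$. Suppose that $\Ev$ rises to a peak $E_{\max}$ and does not rise again. Then $Q=\Em+\Ev$ satisfies
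\begin{equation}
Q(t)-Q(0)\le\zeta F_{\max}^2E_{\max}. \label{budget}
\end{equation}
If also $\Em\ge0$ and $\zeta F_{\max}^2<1$, then $Q(t)\le Q(0)/(1-\zeta F_{\max}^2)$.
\end{proposition}

To see this, add the two equations, and write
\[
Q(t)-Q(0)=\zeta\int_0^{E_{\max}}dy\int_{\{t'\le t:\ \Ev(t')>y\}}\frac{dF^2}{dt'}\,dt'.
\]
The inner integral runs over a single interval, so it is at most $F_{\max}^2$. This gives (\ref{budget}). At the peak it gives $E_{\max}\le Q(0)+\zeta F_{\max}^2E_{\max}$, and the second statement follows.

The coefficients chosen by HLT give a single peak, of order one in Planck units when their constants are of order one. The energy they seek, $2\times10^{69}$ joule, is about $4\times10^{60}$ in these units. No rapidity of oscillation in $F$ can make up the difference.

\section{Vinen's equation with a head wind}

In an expanding universe, Vinen's equation reads [1]
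\begin{equation}
\dot\rho_{\mathrm v}=-3H\rv+\alpha\rv^{3/2}-\beta\rv^2 .
\end{equation}
In helium, $\alpha$ is proportional to the counterflow velocity [2,3]. An isotropic universe has no such vector. The simplest scalar that measures the motion of the condensate in the rest frame of matter is $\dot F$. We make two postulates:
\begin{itemize}
\item The head wind is $\alpha=\chi\dot F$, and $\chi,\beta$ are positive constants.
\item Matter gains the energy $\beta\rv^2$ released by vortex decay, and exchanges no other energy with the field or the tangle.
\end{itemize}
The power $\chi\dot F\rv^{3/2}$ must then come from the field, which feels a force $-\chi\rv^{3/2}$.

We keep the HLT term $-\zeta\rv F$ in the field equation. By the second postulate its work goes into the tangle, as it would if the line tension depended on $F$. The density $\rv$ includes the energy of the induced flow.

\section{Cosmological equations with mutual friction}

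For a spatially flat universe, and matter pressure $w\rmm$ with $0\le w\le1/3$, the equations are
\begin{align}
\ddot F&=-3H\dot F-\tfrac12V'(F)-\zeta\rv F-\tfrac12\chi\rv^{3/2},\nonumber\\
\dot\rho_{\mathrm v}&=-3H\rv+\chi\dot F\rv^{3/2}-\beta\rv^2+2\zeta F\dot F\rv,\nonumber\\
\dot\rho_{\mathrm m}&=-3(1+w)H\rmm+\beta\rv^2,\nonumber\\
H^2&=\tfrac23\bigl(\dot F^2+V+\rv+\rmm\bigr). \label{cosmo}
\end{align}
Differentiating the last line gives $\dot H=-2\dot F^2-\rv-(1+w)\rmm$, which is the remaining Einstein equation. Thus energy is conserved, and the rate of matter creation is never negative.

We write $V=V_0\,v(F/F_0)$. We assume that $v$ is $C^3$ on $[0,\infty)$, with $v(0)=1$, $v(1)=0$ and $v''(1)>0$, that $v'<0$ on $(0,1)$, and that $v$ increases to infinity beyond $1$. No flatness is required, and $F_0$ may be far below the Planck scale. Examples are the quartic potential $v=(1-x^2)^2$, and the symmetry-breaking Halpern-Huang potential of [1,4] at fixed cutoff, measured from its minimum. Unlike HLT, we do not let the cutoff run with $a$.

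The natural scales are
\begin{equation}
\rho_*=\Bigl(\frac{V_0}{\chi F_0}\Bigr)^{2/3},\qquad
T=\frac{(\chi F_0)^{4/3}}{\beta V_0^{1/3}},\qquad H_0=\sqrt{\tfrac23V_0}.
\end{equation}
Put $t=T\tau$, $F=F_0x$, $\rv=\rho_*u^2$, $\rmm=V_0m$, $H=H_0h$, and
\begin{equation}
n=H_0T,\qquad \delta=\frac{\rho_*}{V_0},\qquad \kappa=\frac{2F_0^2}{3n^2},\qquad\theta=2\zeta F_0^2 .
\end{equation}
For a given potential, $\delta$ can be chosen freely through $\chi$, and then $n$ through $\beta$. From now on a dot on a scaled variable means $d/d\tau$. With $g=-v'$,
\begin{align}
2\kappa(\ddot x+3nh\dot x)&=g(x)-u^3-\theta\delta xu^2,\label{x}\\
2\delta\dot u&=-3nh\delta u+\dot xu^2-u^3+\theta\delta x\dot xu,\label{u}\\
\dot m&=-3(1+w)nhm+u^4,\label{m}
\end{align}
and $h^2=\E+m$, where $\E=\kappa\dot x^2+v(x)+\delta u^2$ is the energy of the field and the tangle. It follows that
\begin{align}
\dot\E&=-u^4-3nh(2\kappa\dot x^2+\delta u^2),\label{E}\\
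\dot h&=-\tfrac32n\bigl[2\kappa\dot x^2+\delta u^2+(1+w)m\bigr].\label{h}
\end{align}

\section{Decoupling}

The numbers $\delta$ and $\kappa$ measure the vortex energy and the kinetic energy against $V_0$. If both are formally set to zero, (\ref{x}) and (\ref{u}) give $\dot x=u=G(x)$, where $G=g^{1/3}$. In physical variables,
\begin{equation}
\frac{\chi^4}{\beta^3}\Bigl(\frac{dF}{dt}\Bigr)^3=-V'(F),\qquad
\rv=\Bigl(\frac\chi\beta\,\frac{dF}{dt}\Bigr)^2. \label{GM}
\end{equation}
This is the Gorter-Mellink law. It contains no reference to the expansion.

Since $G$ vanishes only like $(1-x)^{1/3}$, the minimum is reached in a finite time. For a starting point $x_0\in(0,1)$, define
\begin{equation}
S(x)=\int_x^1\frac{dx'}{G(x')},\qquad\tau_*=S(x_0),\qquad\sigma=\max(\tau_*-\tau,0).
\end{equation}
The limiting motion $X(\tau)$ is given by $S(X)=\sigma$, and its potential energy is $\V(\tau)=v(X)$. We have $\V\asymp\sigma^3$, meaning that the ratio lies between positive constants. As $\sigma\to0$,
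\begin{equation}
\V\sim c\,\sigma^3,\qquad c=\tfrac4{27}\,v''(1)^2. \label{c}
\end{equation}

The limit is singular. It discards the highest derivatives, and the restoring action of the tangle weakens as $u\to0$. The following theorem justifies it for all times.

\begin{theorem}
Fix $v$, $x_0$ and a number $A\ge1$. Suppose that
\begin{equation}
\delta+\kappa\le\eps^2,\qquad1\le n\le A/\eps,\qquad0\le\theta\le A, \label{hyp}
\end{equation}
and that initially $x=x_0$, $u>0$, $m\ge0$, $h>0$ and
\begin{equation}
\kappa\dot x^2+\delta u^2+\delta/u+m\le A\eps^2. \label{init}
\end{equation}
If $\eps$ is small enough, the solution exists for all $\tau\ge0$, and
\begin{align}
|v(x)-\V|&\le C(\eps^{1/2}\sigma^2+\eps^{3/2}),\label{T1}\\
\kappa\dot x^2+\delta u^2&\le C\eps^{3/2},\label{T2}\\
\int_0^\infty\bigl|u^4-G(X)^4\bigr|\,d\tau&\le C\eps^{1/2}.\label{T3}
\end{align}
The constant $C$ and the threshold for $\eps$ depend only on $v,x_0,A$.
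\end{theorem}

The proof is in Appendix A. The initial data need not be close to (\ref{GM}). The field may start at rest, and if $\delta\ll\eps^2$ the tangle may start as a small seed.

Since $u^4$ is the rate of matter creation, (\ref{T3}) shows that the tangle is active until $\tau_*$ and essentially dead afterwards. Its limiting density $\rho_*G(X)^2$ follows the slope of the potential. For a start near the hilltop it rises through a maximum and falls to zero, a history that HLT had to build into their coefficients.

\section{Inflation}

Put $\nu=\frac32(1+w)$. Eliminating $m$ from (\ref{h}) gives
\begin{equation}
\dot h=-\nu n\,(h^2-W),\qquad W=\E-\frac{2\kappa\dot x^2+\delta u^2}{1+w}. \label{ric}
\end{equation}
By Theorem 1, $W$ is close to the known function $\V$. The expansion is thus governed by a single Riccati equation with a given source.

\begin{theorem}
Fix $v,x_0,A,w$, and let $n\to\infty$ through solutions satisfying the hypotheses of Theorem 1.
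\begin{itemize}
\item[(i)] The expansion accelerates from $\tau=0$ until a time $\tau_e<\tau_*$, with $\tau_*-\tau_e=O(n^{-2/5})$. The number of e-folds between $\tau_e$ and $\tau_*$ stays bounded.
\item[(ii)] The number of e-folds $N=\ln[a(\tau_*)/a(0)]$ satisfies
\begin{equation}
\frac Nn\to\int_{x_0}^1\frac{v^{1/2}}{(-v')^{1/3}}\,dx. \label{N}
\end{equation}
\item[(iii)] At $\tau_*$ matter dominates, $m/h^2\to1$, and
\begin{equation}
m(\tau_*)\sim\Bigl[\frac{\Gamma(4/5)}{\Gamma(6/5)}\Bigr]^2\Bigl(\frac c{25}\Bigr)^{2/5}(\nu n)^{-6/5}. \label{yield}
\end{equation}
\end{itemize}
\end{theorem}

The proof is in Appendix B. Part (i) identifies the inflation era with the lifetime of quantum turbulence. The hypotheses can be met for every given potential and every $\zeta$: choose $\chi,\beta$ so that $\delta\le n^{-2}$, and take $\eps=(1+F_0)/n$. Thus arbitrarily many e-folds are possible, however steep the potential.

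Eliminating $n$ between (\ref{N}) and (\ref{yield}) gives $\rmm/V_0\propto N^{-6/5}$. The coefficient depends on $v$, $x_0$ and $w$, but not on $\chi$, $\beta$ or $\zeta$. The yield is therefore fixed once the potential and the amount of inflation are given.

For the quartic potential $c=256/27$. As $x_0\to0$, the integrals converge to beta functions:
\begin{equation}
\tau_*=\frac{B(\frac13,\frac23)}{2\cdot4^{1/3}}=\frac{\pi}{4^{1/3}\sqrt3},\qquad
\frac Nn=\frac{B(\frac13,\frac53)}{2\cdot4^{1/3}}=\frac23\,\tau_*.
\end{equation}
With $t_*=T\tau_*$ this gives (\ref{summary}), and
\begin{equation}
N\approx0.622\,V_0^{1/6}(\chi F_0)^{4/3}/\beta .
\end{equation}

As an illustration, take the HLT targets of an expansion factor $10^{27}$ in $10^{-26}$\,s. The leading-order formulas give $n\approx82$, $H_0\approx1.8\times10^{-15}$, and $V_0^{1/4}\approx1.6\times10^{11}$\,GeV. One choice is $F_0=10^{-3}$, $\chi\approx4.6\times10^{26}$, $\beta\approx4.6\times10^{24}$, for which $\delta=10^{-6}$ and $\kappa=10^{-10}$. Without the tangle, the instability time at the hilltop would be less than $10^{-3}$ Hubble times. With it, and with $w=0$, we find $\rmm(t_*)\approx3\times10^{-3}V_0$. One initial Hubble volume then contains about $10^{102}$ joule of matter, far more than the HLT target. We have not evaluated the error constants, so these numbers are estimates and not certified bounds.

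\section{The post-inflation universe}

\subsection{Matter domination}

After $\tau_*$ there remain a dilute tangle and a small oscillation of the field about its minimum. Let $a_*=a(\tau_*)$.

\begin{theorem}
In the setting of Theorem 2, for large $n$ and $\tau\ge\tau_*$,
\begin{equation}
\frac{\E}{m}\le C\,n^{6/5}\eps^{3/2}\Bigl(\frac a{a_*}\Bigr)^{3w} \label{post}
\end{equation}
as long as the right side is less than $1/2$. The expansion decelerates throughout this period.
\end{theorem}

The proof is in Appendix C. The prefactor is $O(n^{-3/10})$. For dust, the case taken by HLT, matter therefore dominates forever and inflation never resumes. For radiation, it dominates for at least $\ln(n^{-6/5}\eps^{-3/2})-O(1)$ e-folds. A longer radiation era may require a decay channel for the remnant.

\subsection{Range of validity}

The theorems concern the uniform equations (\ref{cosmo}). We have not computed density perturbations, or derived the coupling $\chi$.

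The line tension $\mu$ does not enter the equations, but it matters for their interpretation. One expects $F$ to be uniform only if the vortex spacing $(\mu/\rho_*)^{1/2}$ is below the Compton length $F_0/\sqrt{V_0}$. This requires $\mu\ll\delta F_0^2$, whereas a vortex of a canonical field of modulus $F_0$ has $\mu\gtrsim F_0^2$. A microscopic realization would thus need lighter vortices, such as those of a second condensate, a possibility raised in [1].

In the example above, $\mu=10^{-16}$ gives a consistent ordering of scales. The core radius $\mu^{-1/2}$, the spacing, the decay time $(\beta\rho_*)^{-1}$, the Compton length and the Hubble radius are about $10^8$, $5\times10^9$, $5\times10^{10}$, $5\times10^{11}$ and $6\times10^{14}$, respectively.

\appendix

\section{Proof of decoupling}

We use the relative-energy method, familiar from continuum mechanics and relaxation limits [15]. The tangle acts like a spring in series with a dashpot, and the key step is to compare the solution with (\ref{GM}) at the position of the dashpot. Throughout, $C$ denotes a constant that may change from line to line.

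\paragraph{Preliminaries.}
The equations preserve $u>0$ and $m\ge0$, and hence $h>0$. By (\ref{E}) and (\ref{h}), $\E$ and $h$ decrease. For small $\eps$ we have $\E(0)<1$, so $x$ stays in a fixed compact part of $(0,\infty)$. All variables are bounded, and the solution is global. Moreover
\[
h\le C,\qquad|\dot h|\le Cn,\qquad n(\delta+\kappa)\le A\eps,\qquad n^2\kappa\le A^2 .
\]
On $[x_0,1]$ we have $G^3\asymp1-x$, $v\asymp G^6$ and $S\asymp G^2$, and $G'$ is integrable.

\paragraph{A monotone coordinate.}
Put $\omega(x)=\exp(\theta x^2/4)$, and define $z>x$ and $r=z-x$ by
\[
\int_x^z\omega(x')\,dx'=\frac{2\delta\,\omega(x)}u .
\]
Differentiation and (\ref{u}) give
\[
\dot z=\frac{\omega(x)}{\omega(z)}\Bigl(u+\frac{3nh\delta}u\Bigr)>0 .
\]
While $z\le1$, we have $r\le2\delta/u\le Cr$ and $0\le1-\omega(x)/\omega(z)\le Cr$. Therefore
\begin{equation}
u-C\delta\le\dot z\le u+3nh\delta/u. \label{z}
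\end{equation}
By (\ref{init}), $z(0)=x_0+O(\eps^2)$.

\paragraph{Relative energy.}
Let $U=G(z)$, and define
\begin{align*}
P&=\kappa(\dot x-U)^2+\delta u^2+U^3r,\\
L&=\kappa(\dot x-U)^2+\delta u^2+v(x)-v(z),\\
\D&=(u-U)(u^3-U^3).
\end{align*}
Let $[0,\tau_1]$ be the longest interval with $\tau_1\le\tau_*+1$ on which
\begin{equation}
P\le K\eps^2,\qquad U\ge M\eps^{1/4}. \label{boot}
\end{equation}
We choose $K$ large, then $M$ large, then $\eps$ small. Until $K$ and $M$ are fixed, $C$ is independent of them, and $o(1)$ refers to $\eps\to0$ at fixed $K,M$. Since $P(0)\le C\eps^2$, we have $\tau_1>0$.

On this interval $r\le K\eps^2/U^3=o(1)U^3$. Since $v(x)-v(z)=U^3r+O(r^2)$, it follows that $P/2\le L\le2P$.

We need three elementary facts:
\[
\D\ge U^2(u-U)^2,\qquad u^2\le C(1+\D),\qquad\D\ge\tfrac7{16}U^4\ \text{ if }u<U/2 .
\]
If $u\ge U/2$, then $Ur\le4\delta$. If $u<U/2$, then $Ur\le K\eps^2/U^2=o(1)U^4$. In either case,
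\begin{equation}
Ur\le4\delta+o(1)\D. \label{Ur}
\end{equation}

Write $L=\E-v(z)-2\kappa U\dot x+\kappa U^2$. Differentiate, and use (\ref{x}), (\ref{E}), the upper bound in (\ref{z}), and $\dot x(\dot x-U)\ge U(\dot x-U)$. The result is
\begin{equation}
\dot L\le-\D+R_1+R_2+R_3+R_4,
\end{equation}
where
\begin{align*}
R_1&=U[g(z)-g(x)]+\theta\delta xUu^2,&R_2&=3nh\delta\,(U^3-u^3)/u,\\
R_3&=-6nh\kappa U(\dot x-U),&R_4&=-2\kappa\dot U(\dot x-U).
\end{align*}
We estimate these in turn.
\begin{enumerate}
\item By (\ref{Ur}), $R_1\le CUr+C\delta(1+\D)\le C\eps^2+o(1)\D$.

\item If $u\ge U$, then $R_2\le0$. If $U/2\le u<U$, then $R_2\le Cn\delta U(U-u)\le C\eps\sqrt\D$. If $u<U/2$, then $R_2\le CnrU^3\le CK\eps\le CKM^{-4}\D$.

\item By (\ref{z}), $\dot x=\dot z-\dot r\ge u-C\delta-\dot r$. Hence
\[
R_3\le C\eps\sqrt\D+C\eps^3+6n\kappa hU\dot r .
\]
Because $z$ is monotone, $\int|\dot U|\,d\tau\le\int_{x_0}^1|G'|\,dz\le C$. Integration by parts gives
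\[
\int6n\kappa hU\dot r\,d\tau\le C\eps\sup r+C\int Ur\,d\tau .
\]
The first term is $o(\eps^2)$, since $r\le KM^{-3}\eps^{5/4}$. The second is controlled by (\ref{Ur}).

\item Since $\kappa|\dot x-U|\le\sqrt{\kappa P}\le\sqrt K\eps^2$, we have $\int R_4\,d\tau\le C\sqrt K\eps^2$.
\end{enumerate}
Now use $C\eps\sqrt\D\le\D/8+C'\eps^2$, and take $M$ so large that $CKM^{-4}\le1/8$. For $\tau\le\tau_1$ we obtain
\begin{equation}
P(\tau)+\int_0^\tau\D\,d\tau'\le C(1+\sqrt K)\,\eps^2. \label{main}
\end{equation}
Fix $K$ so that $C(1+\sqrt K)<K$. Then the first inequality in (\ref{boot}) is strict at $\tau_1$.

\paragraph{Timing.}
The term $3nh\delta/u$ in (\ref{z}) is at most $C\eps/U$ if $u\ge U/2$. Otherwise it is at most $Cnr\le C\eps/U^3\le CU\le C|u-U|$. Hence
\[
\Bigl|\frac{\dot z}U-1\Bigr|\le\frac{C(\sqrt\D+\eps)}{U^2}\le C\eps^{-1/2}(\sqrt\D+\eps).
\]
Since $dS(z)/d\tau=-\dot z/U$, (\ref{main}) and the Cauchy-Schwarz inequality give
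\[
|S(z)-(\tau_*-\tau)|\le C\eps^{1/2}\qquad(\tau\le\tau_1).
\]
As $S\ge0$, this excludes $\tau_1=\tau_*+1$. Therefore $U(\tau_1)=M\eps^{1/4}$. It follows that $|\tau_1-\tau_*|\le C\eps^{1/2}$, and that $|S(z)-\sigma|\le C\eps^{1/2}$ on $[0,\tau_1]$.

\paragraph{Conclusion.}
As functions of $S$, we have $dv/dS=G^4=O(S^2)$, and $dG^4/dS$ is bounded. On $[0,\tau_1]$, therefore,
\[
|v(z)-\V|\le C(\eps^{1/2}\sigma^2+\eps^{3/2}),\qquad|U^4-G(X)^4|\le C\eps^{1/2}.
\]
By (\ref{main}), $v(x)-v(z)$ and $\kappa\dot x^2+\delta u^2$ are $O(\eps^2)$ there. Also $|u^4-U^4|\le2\sqrt\D\,(u^2+U^2)$, and $\int u^4d\tau\le\E(0)$ by (\ref{E}). Thus $\int_0^{\tau_1}|u^4-U^4|\,d\tau\le C\eps$.

At $\tau_1$, both $\E$ and $\V$ are $O(\eps^{3/2})$, and neither increases afterwards. Their values at $\tau_1$ also bound $\int_{\tau_1}^\infty u^4d\tau$ and $\int_{\tau_1}^\infty G(X)^4d\tau$, respectively. This proves (\ref{T1})--(\ref{T3}).

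\section{The expansion and the exit}

Since $\eps\le A/n$, Theorem 1 gives
\begin{equation}
|W-\V|+|\E-\V|\le C(n^{-1/2}\sigma^2+n^{-3/2}). \label{W}
\end{equation}
Hence $W/\V$ and $\E/\V$ tend to $1$ uniformly for $\sigma\ge n^{-2/5}$.

Fix a small $\eta>0$, and put $b=(1+\eta)\sqrt\V$. Initially $h<b$. At a point where $h=b$, (\ref{ric}) gives $\dot h\le-\nu n\eta\V$, while $\dot b\ge-C\sigma^{1/2}$. Since $\V\asymp\sigma^3$, there is a number $B=B(\eta)\ge1$ such that $h$ cannot reach $b$ while $\sigma\ge Bn^{-2/5}$. Together with $h^2\ge\E$, this gives, for large $n$,
\begin{equation}
|h/\sqrt\V-1|\le\eta\qquad(\sigma\ge Bn^{-2/5}). \label{outer}
\end{equation}

The expansion accelerates exactly when the quantity
\[
q=-\frac{\dot h}{nh^2}=\nu\Bigl(1-\frac W{h^2}\Bigr)
\]
is less than $1$. In the range (\ref{outer}), $q\le C\eta<1$. On the remaining interval before $\tau_*$, monotonicity gives $h=O(n^{-3/5})$. That interval has length $Bn^{-2/5}$, so it contributes $O(1)$ to $N=n\int h\,d\tau$. As $\eta$ is arbitrary, $N/n\to\int_0^{\tau_*}\sqrt\V\,d\tau$, which is (\ref{N}).

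For the exit, put $s=n^{2/5}(\tau-\tau_*)\le0$ and $y=n^{3/5}h$. By (\ref{c}) and (\ref{W}), $n^{6/5}W\to c|s|^3$ uniformly on bounded intervals. There $y$ and $dy/ds$ are bounded. By the Arzel\`a-Ascoli theorem and (\ref{outer}), every subsequence has a further subsequence converging to a nonnegative solution of
\begin{equation}
\frac{dy}{ds}=-\nu\,(y^2-c|s|^3),\qquad y\sim\sqrt c\,|s|^{3/2}\quad(s\to-\infty). \label{inner}
\end{equation}
This solution is unique. The difference $\Delta$ of two solutions obeys $d\Delta/ds=-\nu(y_1+y_2)\Delta$. Unless it vanishes, it grows faster than any power as $s\to-\infty$, contrary to (\ref{inner}).

The substitution $y=(\nu\psi)^{-1}d\psi/ds$ gives $d^2\psi/ds^2=\nu^2c|s|^3\psi$. Berera [8] used the corresponding linear equation for the scale factor in warm inflation. The required solution is a modified Bessel function,
\[
\psi=|s|^{1/2}K_{1/5}\bigl(\tfrac25\nu\sqrt c\,|s|^{5/2}\bigr).
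\]
For small $Z$,
\[
2K_{1/5}(Z)=\Gamma(\tfrac15)(Z/2)^{-1/5}+\Gamma(-\tfrac15)(Z/2)^{1/5}+O(Z^{9/5}),
\]
and so
\[
y(0)=\frac1\nu\Bigl(\frac{\nu\sqrt c}5\Bigr)^{2/5}\frac{\Gamma(4/5)}{\Gamma(6/5)} .
\]

At $\tau_*$, both $\E$ and $W$ are $O(n^{-3/2})$, while $h^2\sim y(0)^2n^{-6/5}$. This proves (iii). It also gives $q(\tau_*)\to\nu>1$. Hence $q$ first reaches $1$ at a time $\tau_e$ between $\tau_*-Bn^{-2/5}$ and $\tau_*$, which proves (i).

\section{The remnant}

Let $\tau\ge\tau_*$ and $\xi=x-1$. Then $\E\le C\eps^{3/2}$, $\xi^2\le C\E$, and $h\le h_*\equiv h(\tau_*)\asymp n^{-3/5}$. Define
\[
Y=a^3\bigl(\E+3nh\kappa\xi\dot x\bigr).
\]
Since $n\kappa|\xi\dot x|\le C\E$, the ratio $Y/(a^3\E)$ lies between $1/2$ and $2$ for large $n$. From (\ref{x}) and (\ref{E}),
\[
a^{-3}\dot Y=-u^4+3n\dot h\kappa\xi\dot x
+3nh\bigl(v+\tfrac12\xi g-\tfrac12\theta\delta x\xi u^2\bigr)-\tfrac32nh\xi u^3 .
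\]
The expression in parentheses is $O(\E^{3/2})$, because $v+\frac12\xi g=O(|\xi|^3)$. By Young's inequality, the last term is at most $u^4+C(nh)^4\E^2$. Thus
\[
\dot Y\le CY\bigl[\,|\dot h|+nh\sqrt\E+(nh)^4\E\,\bigr].
\]

As long as $\E\le m$, (\ref{h}) gives $nh^2\le\frac43|\dot h|$. Using $\sqrt\E\le h$, we can bound the bracket by $C(1+n^3h_*^2\eps^{3/2})|\dot h|$. Its integral is at most $C(h_*+n^{6/5}\eps^{3/2})$, which is bounded. Hence $a^3\E\le Ca_*^3\E(\tau_*)$.

By (\ref{m}), $a^{3(1+w)}m$ does not decrease, and $m(\tau_*)\asymp n^{-6/5}$. This gives (\ref{post}) while $\E\le m$. By continuity, that condition persists while the right side of (\ref{post}) is below $1/2$. Finally, (\ref{h}) gives $h^2+\dot h/n\le\E-m/2<0$, so the expansion decelerates.

\begin{thebibliography}{99}
\bibitem{1} K. Huang, H.-B. Low and R.-S. Tung, \emph{Scalar field cosmology II: superfluidity, quantum turbulence, and inflation}, arXiv:1106.5283.
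\bibitem{2} W. F. Vinen, Proc. R. Soc. Lond. A \textbf{242}, 493 (1957).
\bibitem{3} K. W. Schwarz, Phys. Rev. B \textbf{38}, 2398 (1988).
\bibitem{4} K. Huang, H.-B. Low and R.-S. Tung, \emph{Scalar field cosmology I: asymptotic freedom and the initial-value problem}, arXiv:1106.5282.
\bibitem{5} K. Huang, \emph{Dark energy and dark matter in a superfluid universe}, arXiv:1309.5707.
\bibitem{6} C. J. Gorter and J. H. Mellink, Physica \textbf{15}, 285 (1949).
\bibitem{7} A. Berera, Phys. Rev. Lett. \textbf{75}, 3218 (1995).
\bibitem{8} A. Berera, \emph{Interpolating the stage of exponential expansion in the early universe}, arXiv:hep-ph/9612239.
\bibitem{9} D. Green, B. Horn, L. Senatore and E. Silverstein, \emph{Trapped inflation}, arXiv:0902.1006.
\bibitem{10} M. M. Anber and L. Sorbo, Phys. Rev. D \textbf{81}, 043534 (2010).
\bibitem{11} I. G. Moss and C. Xiong, \emph{On the consistency of warm inflation}, arXiv:0808.0261.
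\bibitem{12} M. Peloso and L. Sorbo, arXiv:2209.08131; R. von Eckardstein et al., arXiv:2309.04254.
\bibitem{13} O. Sobol et al., \emph{Nonlinear physics of axion inflation}, arXiv:2603.02570; M. J. Baker, J. Iguaz Juan and L. Sorbo, arXiv:2607.22893.
\bibitem{14} F. Revello and G. Villa, \emph{Cosmic (super)strings with a time-varying tension}, arXiv:2411.04186; N. S\'anchez Gonz\'alez et al., \emph{Dynamical systems and superstring phases in the early universe}, arXiv:2505.14187.
\bibitem{15} C. M. Dafermos, Arch. Ration. Mech. Anal. \textbf{70}, 167 (1979); C. Lattanzio and A. E. Tzavaras, SIAM J. Math. Anal. \textbf{45}, 1563 (2013).
\end{thebibliography}

\end{document}
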